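\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem-cite}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Bir{\operatorname{Bir}}
\def\ind{\operatorname{ind}}
\def\sgn{\operatorname{sgn}}

\title{Sierksma's conjecture in the plane, up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $3r-2$ points in the plane, {\em Tverberg's theorem} provides a partition into $r$ parts whose convex hulls intersect. Sierksma conjectured in 1979 that there are always at least $(r-1)!^2$ such partitions.

We show that there are at least $(r-1)!^2/r^C$ of them, for every $r$, where $C$ is an absolute constant. We also prove the conjectured bound itself, with an exponential surplus, when $r$ is large and the centerpoint theorem is not asymptotically tight for the point set. Both results rely on an index that relates Tverberg partitions to partitions into triangles around a common point.
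\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many theorems of topological combinatorics assert that a rainbow simplex exists, and it is usually much harder to say how many there are. Meunier and Montejano~\cite{MM} gave such a count for Meshulam's lemma. Perhaps the best known open problem of this kind concerns Tverberg's theorem~\cite{Tv}: any $(d+1)(r-1)+1$ points in $\R^d$ admit a {\em Tverberg partition}, i.e. a partition into $r$ parts whose convex hulls have a common point. By a construction of Sarkaria~\cite{Sar}, these partitions are the rainbow simplices containing the origin in a certain coloured configuration. Sierksma~\cite{Sie} conjectured that their number is at least $(r-1)!^d$. This value is attained by $r-1$ points at each vertex of a simplex and one point at its centre.

In this paper, we prove the planar case up to a polynomial factor. We denote by $T(X)$ the number of unordered Tverberg partitions of $X$.

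\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $r\geq 2$, every collection $X$ of $3r-2$ points in the plane satisfies
$$T(X)\geq\frac{(r-1)!^2}{r^C}.$$
\end{theorem}

The only nontrivial case of the conjecture that has been established is $d=2$, $r=3$. It is due to Hell~\cite{He3}, and Sober\'on~\cite{Sob} recently gave an elementary proof. Vu\v{c}i\'c and \v{Z}ivaljevi\'c~\cite{VZ} obtained a lower bound for prime $r$ by equivariant topology, and Hell~\cite{He1} extended it to prime powers. In the plane, it is of order $(r-1)!^{1/2+o(1)}$. For arbitrary $r$, Hell~\cite{He2} proved the bound $(r-d)!$, and Blagojevi\'c and Blagojevi\'c~\cite{BB} proved bounds that grow with $d$. As far as we know, no published bound in the plane exceeds $(r-1)!^{1+o(1)}$. The tropical analogue of the conjecture is a theorem of Gaubert and Meunier~\cite{GM}.

Our second result gives Sierksma's bound itself for a large class of point sets. The {\em depth} of a point $y$ is the smallest number of points of $X$ in a closed halfplane containing $y$. By the centerpoint theorem, some point has depth at least $r$.

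\begin{theorem}\label{thm:deep}
For every $\varepsilon>0$, there are $c>1$ and $r_0$ with the following property. Consider a set $X$ of $3r-2$ points in the plane, no three on a line, with $r\geq r_0$. If some point of the plane has depth at least $(1+\varepsilon)r$, then $T(X)\geq c^{\,r}(r-1)!^2$.
\end{theorem}

We do not prove the full planar conjecture. For large $r$, Theorem~\ref{thm:deep} leaves open the sets (with no three points on a line) whose maximal depth is $(1+o(1))r$, and for these we only have Theorem~\ref{thm:main}. We also leave open whether Theorem~\ref{thm:main} extends to higher dimensions.

Throughout, $m=r-1$ and $n=3m$. A set of points is {\em generic} if its coordinates are algebraically independent. A partition that is not a Tverberg partition remains so under small perturbations. Hence $T(X')\leq T(X)$ for all generic $X'$ close to $X$, and it suffices to treat generic sets. We identify a triple of points with its convex hull. A {\em Birch partition}~\cite{Bi,He2} of a set $P$ of $3m$ points is a partition into $m$ triangles with a common point. We denote their number by $\Bir(P)$, and the number of those whose triangles all contain $x$ by $\Bir(P,x)$. A {\em matching around $x$} is a set of pairwise disjoint triples of $P$, each containing $x$. Implicit constants are absolute.

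In Section~\ref{sec:index}, we show that it suffices to count matchings around a point that cover almost all of $P$. A suitable point is found in Section~\ref{sec:balance}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:count}. Theorem~\ref{thm:deep} is proved in Section~\ref{sec:deep}, with a different choice of the point.

\section{An index for Birch partitions}\label{sec:index}

The goal of this section is the following comparison. Signed counts of Tverberg partitions were already proposed in a preprint of Sarkaria~\cite{Sar2}, which we do not use. What matters for our count is that its weights are nonnegative and bounded.

\begin{theorem}\label{thm:index}
Consider a generic set $P\cup\{\xi\}$ with $|P|=3m$, and a point $x$ on no line spanned by $P$. Then $\Bir(P,x)\leq 2\,T(P\cup\{\xi\})$.
\end{theorem}

Let $\pi$ be a Birch partition of $P$, and let $\Pi$ be the intersection of its triangles. By genericity, $\Pi$ is a convex polygon with nonempty interior. Each vertex of $\Pi$ is either a point of $P$ or a crossing of two sides, and it lies in the interior of all triangles not involved. The {\em apex} of an edge of $\Pi$ contained in the side $ab$ of a triangle $abe$ is the point $e$.

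Let $y$ travel counterclockwise along the boundary of $\Pi$, carrying a vector $g$. Along an edge with apex $e$, we set $g=e-y$. At a vertex, where the apex changes from $e$ to $f$, the point $y$ stops and $g$ moves linearly from $e-y$ to $f-y$. By genericity, $g$ never vanishes. We define $\ind(\pi)$ to be the winding number of $g$, and we set $I(P)=\sum_\pi\ind(\pi)$.

\begin{lemma}\label{lem:weights}
For every $\xi$ such that $P\cup\{\xi\}$ is generic, we have $I(P)=\sum_\tau w(\tau)$, where $\tau$ ranges over the Tverberg partitions of $P\cup\{\xi\}$, the weights $w(\tau)$ are in $\{0,1,2\}$, and $w(\tau)=1$ whenever $\{\xi\}$ is a part of $\tau$. Moreover, $T(P\cup\{\xi\})\leq(2n+1)\Bir(P)$.
\end{lemma}

\begin{proof}
Call {\em event} a moment at which $g$ is a positive multiple of $y-\xi$. On an edge with apex $e$, this means that $y$ is in the segment $\xi e$. At a vertex with apexes $e$ and $f$, there is an event if and only if $y$ is in the triangle $\xi ef$. By genericity, no event occurs at the beginning or the end of a stop. An event has sign $+1$ if the angle from $y-\xi$ to $g$ is increasing, and sign $-1$ otherwise. The winding number of $y-\xi$ is $1$ if $\xi\in\Pi$ and $0$ otherwise. We count $\xi\in\Pi$ as one more event, of sign $+1$. Then $\ind(\pi)$ is the sum of the signs of the events of $\pi$.

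In a Tverberg partition of a generic set, the parts of size less than three are at most one singleton, or else at most two pairs. Since there are $3m+1$ points and $m+1$ parts, we have either a singleton and $m$ triples, or two pairs and $m-1$ triples. According to the position of $\xi$, there are four kinds of partitions $\tau$, and they correspond as follows to the four kinds of events.

If $\{\xi\}$ is a part, then $\tau$ corresponds to one event $\xi\in\Pi$, of sign $+1$.

If $\{a,b\}$ and $\{\xi,e\}$ are parts, we replace them by $abe$ and get one event on an edge. The point $e$ is on the left of the direction of travel and $\xi$ is on the right. So $g$ turns counterclockwise and $y-\xi$ turns clockwise, and the sign is $+1$.

If $\{p\}$ and $\{\xi,e,f\}$ are parts, we replace them by $pef$ and get one event at the vertex $p$. There, $g$ sweeps the interior angle of $pef$ counterclockwise, and the sign is $+1$.

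If $\{a,b\}$, $\{c,d\}$, and $\{\xi,e,f\}$ are parts, we get two events at the crossing $y$ of $ab$ and $cd$: one for the Birch partition using $abe$ and $cdf$, and one for that using $abf$ and $cde$. Take positively oriented affine coordinates $(\ell_1,\ell_2)$ such that $\ell_1$ vanishes on $ab$ and $\ell_2$ vanishes on $cd$. Set $\alpha=\ell_1(e)\ell_2(f)$ and $\beta=\ell_1(f)\ell_2(e)$. For the first partition, $\Pi$ coincides near $y$ with the quadrant of signs $(\sgn\ell_1(e),\sgn\ell_2(f))$. Its boundary arrives along $ab$ exactly when $\alpha>0$. The determinant of $(e-y,f-y)$ is $\alpha-\beta$, so the sign of this event is $\sgn(\alpha)\sgn(\alpha-\beta)$. The other event has sign $\sgn(\beta)\sgn(\beta-\alpha)$. Their sum is
$$(\sgn\alpha-\sgn\beta)\sgn(\alpha-\beta)\in\{0,2\}.$$

This proves the first statement. The second one holds because $\Pi$ has at most $n$ edges, so that $\pi$ has at most $2n+1$ events.
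\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We move $x$ slightly so that $P\cup\{x\}$ is generic. Lemma~\ref{lem:weights} applied to $x$ gives $I(P)\geq\Bir(P,x)$. Applied to $\xi$, it gives $I(P)\leq 2\,T(P\cup\{\xi\})$.
\end{proof}

As a consequence, each point left uncovered by a matching costs only a polynomial factor.

\begin{lemma}\label{lem:complete}
Consider a generic set $P\cup\{\xi\}$ with $|P|=3m$, and a point $x$ on no line spanned by $P$. If there are $M$ matchings around $x$, each leaving at most $k$ points of $P$ uncovered, then $T(P\cup\{\xi\})\geq M\,n^{-9k-5}$.
\end{lemma}

\begin{proof}
The lines spanned by $P$ cut the plane into at most $n^4$ cells, and each polygon $\Pi$ contains one of them. Theorem~\ref{thm:index} gives therefore
\begin{equation}\label{eq:birT}
\Bir(P)\leq 2n^4\,T(P\cup\{\xi\}).
\end{equation}
Suppose that two sets $P'$ and $P''$ of $3m$ points differ in one point and have a generic union. By \eqref{eq:birT} and Lemma~\ref{lem:weights},
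$$\Bir(P')\leq 2n^4\,T(P'\cup P'')\leq 2n^4(2n+1)\Bir(P'')\leq n^7\Bir(P'').$$

At least $Mn^{-2k}$ of the given matchings leave the same set uncovered. We replace this set by new generic points, forming triangles that contain $x$. The resulting set $P'$ has at least $Mn^{-2k}$ Birch partitions. Putting the original points back one at a time, we get $\Bir(P)\geq Mn^{-9k}$, and we conclude with \eqref{eq:birT}.
\end{proof}

\section{A balancing lemma}\label{sec:balance}

In this section, we split $P$ into six classes around a suitable point. The classes and the triangles we use are modelled on Bukh's proof~\cite{Bu} of the Boros--F\"uredi theorem~\cite{BF}. Bukh takes six classes of equal size. To get matchings, we need sizes that depend on the relative position of the points.

Fix a generic set $P$ of $3m$ points and a rectangle $Q$ with horizontal and vertical sides containing $P$ in its interior. A point $x$ is {\em regular} if it is on no line spanned by $P$ and on no vertical line through a point of $P$. For such an $x$, we order the points $p\in P$ by increasing slope of the line $xp$. We give $p$ the sign $+$ if it is to the right of $x$, and the sign $-$ otherwise. This {\em signed order} has three properties.
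\begin{itemize}
\item[(O1)] A triple contains $x$ if and only if its signs alternate. Indeed, the linear dependence between three vectors $(1,s_1),(1,s_2),(1,s_3)$ with $s_1<s_2<s_3$ has alternating signs.
\item[(O2)] Near the left side of $Q$ all signs are $+$, and near the right side they are all $-$. Near the bottom side the signs $-$ precede the signs $+$, and near the top side they follow them.
\item[(O3)] Every point of the plane has a neighbourhood on which the signed order is constant, once at most two points of $P$ are deleted. Indeed, by genericity, the excluded lines through any point either share a point of $P$ or are at most two.
\end{itemize}

Given parameters $\rho,\beta_1,\beta_2,\beta_3\in[0,1]$, with indices modulo $3$, we set
$$\sigma=1-\rho,\qquad q=m\rho\sigma,\qquad\gamma_k=\beta_{k+1}-\beta_{k-1},$$
and
\begin{align*}
a_k&=m\rho^3+q(1+\rho+\rho\gamma_k)=m\rho(1+\rho\sigma\gamma_k),\\
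b_k&=m\sigma^3+q(1+\sigma-\sigma\gamma_k)=m\sigma(1-\rho\sigma\gamma_k).
\end{align*}
Note that $a_k,b_k\geq q$, that $\sum a_k=3m\rho$, and that $\sum b_k=3m\sigma$. We cut the order after the positions $\lfloor a_1+b_1\rfloor$ and $\lfloor a_1+b_1+a_2+b_2\rfloor$, which gives three {\em blocks}. Let $A_1$ and $A_3$ be the sets of points of sign $+$ in the first and third blocks, and let $A_2$ be the set of points of sign $-$ in the second block. Let $B_k$ be the rest of the $k$-th block. A pair in $A_k\times B_k$ is {\em ascending} if its point in $A_k$ comes first, and {\em descending} otherwise. We denote by $\nu_k$ the number of ascending pairs in $A_k\times B_k$.

\begin{lemma}\label{lem:triangles}
The following triples contain $x$:
\begin{itemize}
\item those in $A_1\times A_2\times A_3$ and in $B_1\times B_2\times B_3$;
\item a descending pair of $A_k\times B_k$ with any point of $A_{k+1}\cup B_{k+2}$;
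\item an ascending pair of $A_k\times B_k$ with any point of $A_{k+2}\cup B_{k+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The classes $A_1,A_2,A_3$ have signs $+,-,+$, and $B_1,B_2,B_3$ have signs $-,+,-$. In each case the signs alternate, and (O1) applies.
\end{proof}

We shall use the following classical form of Brouwer's theorem. The {\em lower} and {\em upper $i$-th facets} of a box are those on which the $i$-th coordinate is minimal and maximal.

\begin{theorem-cite}[Poincar\'e--Miranda]
Let $G$ be a continuous map from a box of $\R^d$ to $\R^d$. If each $G_i$ is nonnegative on the lower $i$-th facet and nonpositive on the upper one, then $G$ has a zero.
\end{theorem-cite}

\begin{lemma}\label{lem:PM}
Consider a map $F$ from a dense subset of a box of $\R^d$ to $\R^d$, and a number $\omega>0$. Suppose that every point $z$ of the box has a neighbourhood on which each $F_i$ varies by at most $\omega$, on which $F_i\geq-\omega$ if $z$ is in the lower $i$-th facet, and on which $F_i\leq\omega$ if $z$ is in the upper one. Then there is a point at which $|F_i|\leq2\omega$ for all $i$.
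\end{lemma}

\begin{proof}
We may assume that the neighbourhood of $z$ is open and meets only the facets containing $z$. Take a finite subcover $(O_j)$, a subordinate partition of unity $(\varphi_j)$, and points $z_j\in O_j$ at which $F$ is defined. Set $G=\sum_j\varphi_jF(z_j)$. Let $\lambda_i$ be the $i$-th coordinate, rescaled to $[0,1]$. The Poincar\'e--Miranda theorem applies to the functions $G_i+\omega(1-2\lambda_i)$, and gives $z^*$ with $|G_i(z^*)|\leq\omega$ for all $i$. A point close enough to $z^*$ lies in every $O_j$ with $\varphi_j(z^*)>0$. If $F$ is defined there, it differs from $G(z^*)$ by at most $\omega$ in each coordinate.
\end{proof}

\begin{lemma}\label{lem:balance}
There are a regular point $x$ and parameters $\rho,\beta_1,\beta_2,\beta_3$ such that, for all $k$,
$$|A_k|=a_k+O(1),\qquad|B_k|=b_k+O(1),\qquad\nu_k=\beta_k|A_k||B_k|+O(m).$$
\end{lemma}

\begin{proof}
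Set $\delta_k=|A_k|-a_k$, and let $\lambda$ be the height of $x$, rescaled to be $0$ at the bottom of $Q$ and $1$ at the top. We apply Lemma~\ref{lem:PM} to the box $Q\times[0,1]^4$, with coordinates $(x_1,x_2,\rho,\beta_1,\beta_2,\beta_3)$, and to the functions
\begin{align*}
F_1&=-\delta_2, & F_2&=(1-\lambda)\max(-\delta_1,\delta_3)+\lambda\min(-\delta_1,\delta_3),\\
F_3&=\delta_1+\delta_2+\delta_3, & F_{3+k}&=(\nu_k-\beta_k|A_k||B_k|)/m.
\end{align*}
On a small neighbourhood of any point, the two cuts move by at most one position. By (O3), each class changes by $O(1)$ points and each $\nu_k$ by $O(m)$. Hence each $F_i$ varies by $O(1)$.

We now check the boundary conditions, up to $O(1)$, using (O2). On the left, $A_2$ is empty and $F_1\geq0$. On the right, $A_2$ is the whole second block and $F_1\leq1$. At the bottom, either $A_1$ is empty or $A_3$ is the whole third block, so $\max(-\delta_1,\delta_3)\geq0$. At the top, either $A_1$ is the whole first block or $A_3$ is empty, so $\min(-\delta_1,\delta_3)\leq1$. The remaining conditions follow from $F_3=\sum|A_k|-3m\rho$ and $0\leq\nu_k\leq|A_k||B_k|$.

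We get a point at which all $F_i$ are $O(1)$. From $F_1$ and $F_3$, we have $\delta_2=O(1)$ and $-\delta_1=\delta_3+O(1)$. Then $F_2=\delta_3+O(1)$, and so all $\delta_k$ are $O(1)$. Finally, the $k$-th block has $a_k+b_k+O(1)$ points.
\end{proof}

\section{The number of Tverberg partitions}\label{sec:count}

To prove Theorem~\ref{thm:main}, we count the matchings formed by the triples of Lemma~\ref{lem:triangles}. We need to prescribe the number of ascending pairs, and for this we use two known results. A {\em Ferrers board} is a bipartite graph in which the neighbourhoods of the vertices on one side are nested. We write $(a)_i=a(a-1)\cdots(a-i+1)$.

\begin{theorem-cite}[Haglund, Ono, and Wagner~\cite{HOW}]
Consider a Ferrers board with $b$ vertices on each side, and let $r_i$ be its number of matchings of size $i$. Then $\sum_ir_i(b-i)!\,w^i$ has only real zeros.
\end{theorem-cite}

\begin{theorem-cite}[Darroch~\cite{Da}]
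If a random variable with values in a finite set of nonnegative integers has a generating polynomial with only real zeros, then it has a most likely value within distance $1$ of its mean.
\end{theorem-cite}

\begin{lemma}\label{lem:mode}
Consider disjoint subsets $A$ and $B$ of a linearly ordered set, of sizes $a$ and $b$, with $\nu$ ascending pairs. Let $1\leq\ell\leq\min(a,b)$. There is an integer $j$ with $|j-\ell\nu/(ab)|\leq1$ such that at least a fraction $1/(\ell+1)$ of the $(a)_\ell(b)_\ell/\ell!$ matchings of size $\ell$ between $A$ and $B$ have exactly $j$ ascending pairs.
\end{lemma}

\begin{proof}
The ascending pairs form a Ferrers board. Let $Z$ be the number of ascending pairs in a uniformly random matching of size $\ell$. Its mean is $\ell\nu/(ab)$, and
$$\E(1+w)^Z=\sum_ir_i\frac{(\ell)_i}{(a)_i(b)_i}w^i.$$
By symmetry of this formula, we may assume $a\leq b$. Adding $b-a$ isolated vertices to the board, we see that $\sum_ir_iw^{a-i}/(b)_i$ has only real zeros. So does its derivative of order $a-\ell$, which is
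$$\frac{a!}{\ell!}\sum_ir_i\frac{(\ell)_i}{(a)_i(b)_i}w^{\ell-i}.$$
Hence $\E(1+w)^Z$ has only real zeros, and Darroch's theorem applies to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $X$ is generic and, by Tverberg's theorem, that $m$ is large. Let $P$ be $X$ minus a point, and take $x,\rho,\beta_1,\beta_2,\beta_3$ as in Lemma~\ref{lem:balance}. By Lemma~\ref{lem:complete}, it suffices to find $m!^2m^{-O(1)}$ matchings around $x$, each leaving $O(1)$ points uncovered. Let $L$ be a large absolute integer.

Suppose first that $q\leq L+1$. Then $\rho$ or $\sigma$ is $O(1/m)$. So either the three classes $A_k$ or the three classes $B_k$ all have $m+O(1)$ points. Triples with one point in each of these classes give $(m-O(1))!^2$ suitable matchings.

Suppose now that $q>L+1$, and set $\ell=\lfloor q\rfloor-L$. In the next two paragraphs, the implicit constants do not depend on $L$. Since $a_k,b_k\geq q$ and $L$ is large, we have $|A_k|\geq\max(\ell,a_k/2)$ and $|B_k|\geq\max(\ell,b_k/2)$. Moreover, $a_kb_k\geq\frac{15}{16}mq$. It follows that $\ell\nu_k/(|A_k||B_k|)=\ell\beta_k+O(1)$. Let $j_k=\ell\beta_k+O(1)$ be the integer given by Lemma~\ref{lem:mode} for $A_k$ and $B_k$.

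We count the matchings consisting of
\begin{itemize}
\item $\lfloor m\rho^3\rfloor$ triples of $A_1\times A_2\times A_3$ and $\lfloor m\sigma^3\rfloor$ triples of $B_1\times B_2\times B_3$;
\item for each $k$, $\ell-j_k$ descending pairs of $A_k\times B_k$, of which $\lfloor\rho(\ell-j_k)\rfloor$ are completed with a point of $A_{k+1}$ and the others with a point of $B_{k+2}$;
\item for each $k$, $j_k$ ascending pairs of $A_k\times B_k$, of which $\lfloor\rho j_k\rfloor$ are completed with a point of $A_{k+2}$ and the others with a point of $B_{k+1}$.
\end{itemize}
They are matchings around $x$ by Lemma~\ref{lem:triangles}. The numbers of points they use in $A_k$ and in $B_k$ are
\begin{align*}
m\rho^3+\ell(1+\rho+\rho\gamma_k)+O(1)&=a_k-L(1+\rho+\rho\gamma_k)+O(1),\\
m\sigma^3+\ell(1+\sigma-\sigma\gamma_k)+O(1)&=b_k-L(1+\sigma-\sigma\gamma_k)+O(1).
\end{align*}
The coefficients of $L$ lie between $1$ and $3$. For $L$ large enough, every class thus has enough points, and only a bounded number remain uncovered. We fix such an $L$.

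To build such a matching, we choose the pairs, then the class completing each pair, and finally the remaining points. Different choices give different matchings. By Lemma~\ref{lem:mode}, their number is at least
$$m^{-O(1)}\,\frac{\prod_k|A_k|!\,|B_k|!}{\lfloor m\rho^3\rfloor!\,\lfloor m\sigma^3\rfloor!\,\ell!^3}\,\prod_k\binom{\ell-j_k}{\lfloor\rho(\ell-j_k)\rfloor}\binom{j_k}{\lfloor\rho j_k\rfloor}.$$
If $0\leq t\leq3m$ and $N=t+O(1)$, then $N!$ is within a factor $m^{O(1)}$ of $(t/e)^t$. Up to such factors, the three terms are estimated as follows, with $h=\rho^\rho\sigma^\sigma$.
\begin{itemize}
\item The function $t\log t$ is convex, and the averages of the $a_k$ and of the $b_k$ are $m\rho$ and $m\sigma$. So the numerator is at least $(m/e)^{3m}h^{3m}$.
\item The denominator is $(m/e)^m\rho^{3m(\rho^3+\rho\sigma)}\sigma^{3m(\sigma^3+\rho\sigma)}$.
\item The product of the binomial coefficients is $h^{-3q}=\rho^{-3m\rho^2\sigma}\sigma^{-3m\rho\sigma^2}$.
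\end{itemize}
Since $\rho^3+\rho\sigma+\rho^2\sigma=\rho$, the powers of $\rho$ cancel, and so do those of $\sigma$. The number of matchings is therefore at least $m^{-O(1)}(m/e)^{2m}$, which is $m^{-O(1)}m!^2$.
\end{proof}

\section{Point sets with a deep point}\label{sec:deep}

In this section, we prove Theorem~\ref{thm:deep}. The point $x$ is now chosen together with weights that make the triangles containing $x$ almost a fractional perfect matching. This idea is borrowed from the use of matrix scaling to estimate permanents~\cite{LSW}.

Consider a regular point $x$ and positive weights $(u_p)_{p\in P}$ of sum $U$. Let $\Phi_x(u)$ be the sum of $\prod_{p\in\Delta}u_p$ over all triples $\Delta$ containing $x$. We divide $[0,U]$ into intervals of lengths $u_p$, arranged in the signed order, and let $\chi\colon[0,U]\to\{\pm1\}$ record the signs. Set
$$s(t)=\int_0^t\chi-\int_t^U\chi\qquad\mbox{and}\qquad S(t)=\int_t^Us-\int_0^ts.$$

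\begin{lemma}\label{lem:formula}
For every $p\in P$ and every $t$ in the interior of its interval,
$$\Phi_x(u)=\frac{U^3}{24}-\frac18\int_0^Us^2\qquad\mbox{and}\qquad\frac{\partial\Phi_x}{\partial u_p}(u)=\frac{U^2-s(t)^2-2\chi(t)S(t)}{8}.$$
\end{lemma}

\begin{proof}
By (O1), $\Phi_x(u)$ is the integral of $\frac14(1-\chi(t_1)\chi(t_2))(1-\chi(t_2)\chi(t_3))$ over $t_1<t_2<t_3$. This equals $U^3/24-J/4$, where
$$J=\iint_{t<t'}\chi(t)\chi(t')\big(U-2(t'-t)\big).$$
Expanding $s^2$ gives $\int s^2=2J$, which proves the first formula. Increasing $u_p$ by $\eta$ inserts an interval of length $\eta$ at $t$, adds $\eta\chi(t)$ to $s$ after it, and subtracts $\eta\chi(t)$ from $s$ before it. This gives the second formula.
\end{proof}

\begin{lemma}\label{lem:scaling}
There are a regular point $x$ and weights $0<u_p\leq m^{1/4}$, of sum $U\leq3m+O(m^{1/4})$, such that the numbers $D_p=m^{-2}u_p\,\partial\Phi_x/\partial u_p$ satisfy $\sum_p|D_p-1|=O(m^{3/4})$.
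\end{lemma}

\begin{proof}
Cover $Q$ by finitely many small open discs $O_j$ as in (O3), such that (O2) holds on each disc meeting a side of $Q$. Take a subordinate partition of unity $(\varphi_j)$ and regular points $x_j\in O_j$. For $z\in Q$, set $\Psi_z=\sum_j\varphi_j(z)\Phi_{x_j}$. The function
$$m^{-2}\Psi_z(u)+m^{-1/4}\sum_pu_p-\sum_p\log u_p$$
is strictly convex and coercive in the variables $\log u_p$. It has thus a unique minimizer $u(z)$, which is continuous in $z$ and satisfies
\begin{equation}\label{eq:stat}
m^{-2}u_p\,\partial\Psi_z/\partial u_p=1-m^{-1/4}u_p.
\end{equation}
In particular, $u_p\leq m^{1/4}$. Summing over $p$, we also get $\Psi_z(u)\leq m^3$.

Let $h_1,h_2,h_3$ be the integrals of $\chi$ over the three thirds of $[0,U]$, and set
$$F(x,u)=(h_1+2h_2+h_3,\;h_3-h_1).$$
By (O2), the Poincar\'e--Miranda theorem applies to the map $z\mapsto\sum_j\varphi_j(z)F(x_j,u(z))$. Let $z$ be a zero, set $u=u(z)$, and take a regular point $x$ lying in every $O_j$ with $\varphi_j(z)>0$. By (O3), we have $F(x,u)=O(m^{1/4})$. For the same reason, the monomials of $\Phi_x-\Psi_z$, evaluated at $u$, have total absolute value $O(m^{1/4}U^2)$.

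At $x$, the sums of the values of $s$ at the two ends of each third are $-2(h_2+h_3)$, $2(h_1-h_3)$, and $2(h_1+h_2)$. They are all $O(m^{1/4})$. Now, a $2$-Lipschitz function on an interval of length $l$ with opposite values at the ends extends to $\R$ so as to change sign under translation by $l$. The extension has two zeros at distance $l$, so the integral of its square over a period $l$ is at most $l^3/3$. We apply this on each third, after shifting $s$ by $O(m^{1/4})$, and get $\int s^2\leq U^3/27+O(m^{1/4}U^2)$. By Lemma~\ref{lem:formula},
$$U^3/27\leq\Phi_x(u)+O(m^{1/4}U^2)\leq m^3+O(m^{1/4}U^2).$$
Hence $U\leq3m+O(m^{1/4})$. The estimate on the $D_p$ follows then from \eqref{eq:stat}.
\end{proof}

With $x$ and $u$ as in Lemma~\ref{lem:scaling}, we cut the signed order into $O(m^{1/4})$ {\em slices}, each of weight at most $2m^{3/4}$. The points of a given sign in a given slice, if any, form a {\em class} $K$, whose weight is denoted by $u(K)$.

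\begin{lemma}\label{lem:tight}
Along any sequence of generic sets $X=P\cup\{\xi\}$ with $m\to\infty$ and $T(X)\leq m!^2e^{o(m)}$, we have $\sum_K\big||K|-u(K)\big|=o(m)$.
\end{lemma}

\begin{proof}
A {\em type} is a triple $\theta$ of classes from three distinct slices, with alternating signs. There are $O(m^{3/4})$ types, and every triple of points of a given type contains $x$. Set $f_\theta=m^{-2}\prod_{K\in\theta}u(K)$. The triples with two points in the same slice contribute $O(m^{3/4}U^2)$ to $\Phi_x(u)$. Lemma~\ref{lem:scaling} gives therefore
$$\sum_K\Big||K|-\sum_{\theta\ni K}f_\theta\Big|=O(m^{3/4}).$$
Round each $f_\theta$ down, and decrease these integers further as long as some class is overused. We get integers $0\leq N_\theta\leq f_\theta$ such that the numbers $n_K=\sum_{\theta\ni K}N_\theta$ satisfy $n_K\leq|K|$, and such that $m'=\sum_\theta N_\theta$ is $m-O(m^{3/4})$.

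There are at least $M=\prod_Kn_K!/\prod_\theta N_\theta!$ matchings with $N_\theta$ triples of each type $\theta$. By Stirling's formula and $N_\theta\leq f_\theta$,
$$\log M\geq\sum_Kn_K\log\frac{n_K}{u(K)}+2m'\log m-2m'-o(m).$$
We have $a\log(a/b)\geq a-b+(\sqrt a-\sqrt b)^2$ for $a\geq0$ and $b>0$. Since $3m'-U\geq-o(m)$, Lemma~\ref{lem:complete} gives
$$\log T(X)\geq2\log m!+\sum_K\big(\sqrt{n_K}-\sqrt{u(K)}\big)^2-o(m).$$
The last sum is thus $o(m)$. By the Cauchy--Schwarz inequality, $\sum_K|n_K-u(K)|=o(m)$. Finally, $\sum_K(|K|-n_K)=3(m-m')=o(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Suppose for a contradiction that there is a sequence of sets $X$, with $m\to\infty$ and $T(X)\leq m!^2e^{o(m)}$, each having a point $y$ of depth at least $(1+\varepsilon)r$. As no three points are on a line, a small perturbation decreases the depth of $y$ by at most $2$. We may thus assume that $X=P\cup\{\xi\}$ is generic, and Lemma~\ref{lem:tight} applies. In particular, $U=3m+o(m)$.

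We rescale $[0,U]$ to $[0,1]$ and define $s$ and $S$ from the rescaled function $\chi$. By Lemmas~\ref{lem:scaling} and~\ref{lem:tight}, the sum of the $D_p$ over any union of classes equals its weight up to $o(m)$. The slices have length $o(1)$. With Lemma~\ref{lem:formula}, this gives
$$\int_a^b(1+\eta\chi)(1-9s^2-18\eta S)=o(1)$$
for all $0\leq a<b\leq1$ and both signs $\eta=\pm1$. Along a subsequence, $\chi$ converges weakly to a function $\chi_*$ with values in $[-1,1]$, while $s$ and $S$ converge uniformly to functions $s_*$ and $S_*$. Almost everywhere, we have
$$s_*'=2\chi_*,\qquad S_*'=-2s_*,\qquad(1+\eta\chi_*)(1-9s_*^2-18\eta S_*)=0\quad\mbox{for }\eta=\pm1.$$
We extend the three functions to $\R$ so that they change sign under translation by $1$. Then $s_*$ and $S_*$ are continuous, and the relations above still hold.

The last relation implies that $|1-9s_*^2|=18|S_*|$ everywhere. The function $S_*$ has zeros. At each of them $s_*=\pm1/3$, so $S_*'\neq0$ and the zeros are isolated. Between two consecutive zeros, $\chi_*$ is almost everywhere the sign of $(1-9s_*^2)S_*$, which is constant. So $s_*$ goes there from $\pm1/3$ to $\mp1/3$ with slope $\mp2$, and the two zeros are at distance $1/3$. Hence there are $t_1<t_2<t_3$ in $[0,1)$ at which $s_*$ takes alternately the values $1/3$ and $-1/3$.

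For each $i$, take a line through $x$ whose slope corresponds to the end of a slice nearest to $t_i$. At this position, $s$ is the fraction of the weight below the line minus the fraction above it. The three lines, in order of slope, thus bound closed halfplanes of weight $(1/3+o(1))U$ lying alternately above and below. Three such halfplanes cover the plane. Each of them meets $P$ in a union of classes, and so contains $m+o(m)$ points of $X$ by Lemma~\ref{lem:tight}. One of them contains $y$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} B.~J. Birch, On $3N$ points in a plane, \emph{Proc. Cambridge Philos. Soc.} 55 (1959), 289--293.

\bibitem{BB} M. Blagojevi\'c and P.~V.~M. Blagojevi\'c, The number of Tverberg partitions beyond prime powers, arXiv:2610.32086, 2026.

\bibitem{BF} E. Boros and Z. F\"uredi, The number of triangles covering the center of an $n$-set, \emph{Geom. Dedicata} 17 (1984), 69--77.

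\bibitem{Bu} B. Bukh, A point in many triangles, \emph{Electron. J. Combin.} 13 (2006), Note 10.

\bibitem{Da} J.~N. Darroch, On the distribution of the number of successes in independent trials, \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{GM} S. Gaubert and F. Meunier, Carath\'eodory, Helly and the others in the max-plus world, \emph{Discrete Comput. Geom.} 43 (2010), 648--662.

\bibitem{HOW} J. Haglund, K. Ono, and D.~G. Wagner, Theorems and conjectures involving rook polynomials with only real zeros, in \emph{Topics in Number Theory}, Kluwer, 1999, 207--221.

\bibitem{He1} S. Hell, On the number of Tverberg partitions in the prime power case, \emph{European J. Combin.} 28 (2007), 347--355.

\bibitem{He2} S. Hell, On the number of Birch partitions, \emph{Discrete Comput. Geom.} 40 (2008), 586--594.

\bibitem{He3} S. Hell, Tverberg's theorem with constraints, \emph{J. Combin. Theory Ser. A} 115 (2008), 1402--1416.

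\bibitem{LSW} N. Linial, A. Samorodnitsky, and A. Wigderson, A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents, \emph{Combinatorica} 20 (2000), 545--568.

\bibitem{MM} F. Meunier and L. Montejano, Different versions of the nerve theorem and rainbow simplices, arXiv:1807.01005, 2018.

\bibitem{Sar} K.~S. Sarkaria, Tverberg's theorem via number fields, \emph{Israel J. Math.} 79 (1992), 317--320.

\bibitem{Sar2} K.~S. Sarkaria, Sierksma's Dutch cheese problem, MSRI preprint 1997-025.

\bibitem{Sie} G. Sierksma, Convexity without linearity; the Dutch cheese problem, mimeographed notes, 1979.

\bibitem{Sob} P. Sober\'on, An elementary proof of Sierksma's conjecture for seven points in the plane, arXiv:2604.18485, 2026.

\bibitem{Tv} H. Tverberg, A generalization of Radon's theorem, \emph{J. London Math. Soc.} 41 (1966), 123--128.

\bibitem{VZ} A. Vu\v{c}i\'c and R.~T. \v{Z}ivaljevi\'c, Note on a conjecture of Sierksma, \emph{Discrete Comput. Geom.} 9 (1993), 339--349.

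\end{thebibliography}

\end{document}
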